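# ALP attains the Bayes Hamming risk in high-dimensional variable selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study variable selection in the model $Y=X\beta+z$, where the rows of $X$ are i.i.d. $N(0,\Omega/n)$ and the nonzero coordinates of $\beta$ are rare and weak. Ji and Jin showed that their UPS procedure attains the optimal Hamming error up to a multi-$\log(p)$ factor when $\Omega$ is sparse and diagonally dominant. Graphlet Screening extended this to other sparse $\Omega$. Both methods are tuned using the sparsity and the strength of the signals.

We introduce the Averaged Local Posterior (ALP) method. Let $H^*$ be the Hamming error of the Bayes oracle, which knows the signal distribution and has unlimited computing power. ALP has Hamming error at most $(1+o(1))H^*+\log p$. This holds for every $\Omega$ with eigenvalues bounded away from $0$ and $\infty$, sparse or not, and for every distribution of signals of size $O(\sqrt{\log p})$. ALP also achieves exact recovery whenever $H^*$ is polynomially small. It has no tuning parameter, and its cost is of the order of computing $X'X$.

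We also determine the rate of $H^*$ for general $\Omega$, and its exact constant in the setting of Ji and Jin. Two examples show that an additive term and an upper bound on the signals are both needed.

## 1. Introduction

We consider the linear model

$$Y=X\beta+z,\qquad z\sim N(0,I_n),\tag{1.1}$$

where $X=(x_1,\dots,x_p)$ is $n\times p$. The goal is to recover the signs $S_j=\operatorname{sgn}(\beta_j)\in\{-1,0,1\}$. As in Ji and Jin [8], $X$, $\beta$ and $z$ are independent, the rows of $X$ are i.i.d. $N(0,\Omega/n)$ for an unknown correlation matrix $\Omega$, and

$$\beta_j\overset{\text{i.i.d.}}{\sim}(1-\varepsilon)\nu_0+\varepsilon\pi .\tag{1.2}$$

Here $\nu_b$ is the point mass at $b$, and $\pi(\{0\})=0$. Write $\ell=\log p$. Fixing $\vartheta\in(0,1)$, $\theta>1-\vartheta$ and $A>1$, we assume

$$A^{-1}\le \varepsilon p^{\vartheta}\le A,\qquad n\ge p^{\theta},\qquad \operatorname{supp}\pi\subset[-A\sqrt\ell,A\sqrt\ell\,].\tag{1.3}$$

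The Hamming error of a procedure $\hat S$ is $\operatorname{Hamm}(\hat S)=\sum_jP(\hat S_j\ne S_j)$. Its infimum over all procedures, including those that know $(\varepsilon,\pi,\Omega)$, is the *Bayes risk* $H^*$. The infimum is attained by taking the posterior mode of each $S_j$. This rule requires the prior, and it involves a sum over $2^p$ supports.

### 1.1. Screen and clean

Let $\varepsilon=p^{-\vartheta}$. For $r>\vartheta$, put

$$\tau_p=\sqrt{2r\ell},\qquad \rho_0=(\vartheta+r)^2/(4r).$$

Let $d(\Omega)$ be the largest absolute row or column sum of the strict upper triangle of $\Omega$. Theorem 2.1 of [8] states that UPS, a two-stage screen and clean method, has Hamming error at most $L_pp^{1-\rho_0}$, where $L_p$ is a multi-$\log(p)$ factor. It assumes the following.

- $d(\Omega)\le\omega_0<1/2$, and $\sum_k|\Omega_{jk}|^{\gamma}$ is bounded for some $\gamma<1$.
- Either $\Omega$ has nonnegative entries or $r/\vartheta\le3+2\sqrt2$.
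- $\pi$ is supported on $[\tau_p,(1+\eta)\tau_p]$, for a specific $\eta\le\vartheta/r$.
- The tuning parameters are set using $(\vartheta,r)$. Under further conditions, Theorem 2.2 of [8] estimates two of the three.

Graphlet Screening, due to Jin, Zhang and Zhang [10], allows stronger correlations and a wider range of signals. It still needs a sparse $\Omega$ and tuning based on $(\vartheta,r)$, and it is optimal only up to $L_p$.

This leaves a natural question. Can one efficient procedure, told nothing about $(\varepsilon,\pi,\Omega)$, match $H^*$ with constant one?

### 1.2. ALP

Put $G=X'X$ and

$$K=\lceil\log\log\log p\rceil,\qquad M=K\sqrt\ell,\qquad \delta=K^{-3}M^{-2}.$$

Form a graph on $\{1,\dots,p\}$ by joining $j\ne k$ when $|G_{jk}|>\delta$. Let $B_R(j)$ be the ball of radius $R$ around $j$, so that $B_0(j)=\{j\}$.

Take a vector $h\in\mathbb R^p$, a finite measure $\Lambda$ on $[-M,M]\setminus\{0\}$, and a set $B\ni j$. For $t\in\{-1,0,1\}$, define

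$$Z_t=\sum_{V\subset B,\ |V|\le K}\int 1\{\operatorname{sgn}(u_j)=t\}\exp\Big(u'h-\tfrac12u'Gu\Big)\prod_{k\in V}\Lambda(du_k),\tag{1.4}$$

where $u$ vanishes outside $V$. The *local posterior* $Q_j(B,h,\Lambda)$ is the probability vector proportional to $(Z_{-1},Z_0,Z_1)$. ALP averages over radii and takes the mode:

$$\hat P_j(h,\Lambda)=\frac1{K^2}\sum_{R=0}^{K^2-1}Q_j(B_R(j),h,\Lambda),\qquad \hat S_j(h,\Lambda)=\arg\max_t\hat P_j(h,\Lambda)(t).$$

With $\bar b=E\beta_1$ and $\mathbf 1=(1,\dots,1)'$, the ideal inputs are

$$h^*=X'(Y-\bar bX\mathbf 1),\qquad \Lambda^*=\frac{\varepsilon}{1-\varepsilon}\,\pi .$$

The *adaptive* ALP, denoted by $\hat S^{\rm alp}$, chooses its inputs from the data; see Section 2.4.

### 1.3. Optimality of ALP

We use two conditions on $\Omega$.

- **(R)** $\sum_k\Omega_{jk}^2\le A^2$ for every $j$.
- **(S)** All eigenvalues of $\Omega$ lie in $[1/A,A]$.

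Condition (S) implies (R), and neither requires sparsity. The class in [8] satisfies (S). Condition (R) also contains the class in [10], and it allows singular $\Omega$.

The main results are Theorems 2.1 and 2.2. Under (R), ALP with ideal inputs has Hamming error $(1+o(1))H^*$. Under (S), the adaptive ALP satisfies

$$\operatorname{Hamm}(\hat S^{\rm alp})\le\min\Big\{(1+o(1))H^*+\log p,\ \ p^{o(1)}H^*+e^{-\sqrt{\log p}}\Big\}.\tag{1.5}$$

### 1.4. Phase diagram

By (1.5), the adaptive ALP has the phase diagram of the Bayes oracle. It matches the oracle with constant one whenever $H^*\gg\log p$. It recovers all signs with probability tending to one whenever $H^*\le p^{-c}$ for some $c>0$.

Theorem 3.1 gives $H^*$ up to a factor $p^{o(1)}$ for general $\Omega$ and $\pi$. In the setting of [8], with $\vartheta<r<(1+\sqrt{1-\vartheta})^2$, Theorem 3.2 gives

$$\operatorname{Hamm}(\hat S^{\rm alp})\le(1+o(1))\,\frac{4r^2\phi(0)}{(r^2-\vartheta^2)\,\tau_p}\;p^{1-\rho_0},$$

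where $\phi$ is the standard normal density. No procedure has a smaller constant when $\pi=\nu_{\tau_p}$. The summability condition, the sign condition and the restriction $r/\vartheta\le3+2\sqrt2$ are all unnecessary.

### 1.5. Connection to recent literature

The closest works are [8], [10] and Ke, Jin and Fan [12]. From them we take the thresholded Gram graph, and the observation that rare signals seldom cluster in it. The exponents in Corollary 3.1 are of the type introduced in [10]; see also [13]. We work with the i.i.d. signals of [8]. The papers [10, 12] allow deterministic signal magnitudes, and [12] treats ill-conditioned Gram matrices that a linear filter makes sparse. Those extensions are not covered here.

Sharp risk results are known for independent observations [1, 4], and Ghosh and Chakrabarti [6] treat normal means with one-factor dependence. Ndaoud and Tsybakov [17] give adaptive, nearly minimax selectors for $\Omega=I_p$. Han and Zhang [7] study empirical Bayes for correlated normal means, with the marginal oracle as the benchmark. Our benchmark uses all the data. To our knowledge, constant-one optimality of an efficient selector was not known for general $\Omega$, even with a known prior.

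Karmakar, Heller and Rosset [11] use posteriors computed on neighborhoods in multiple testing. Kumar, Sarkar, Tian and Zhu [14] sample from the entire spike-and-slab posterior for nearly orthogonal designs, using about $s^{3/2}$ observations for $s$ signals. We approximate only the marginal laws of the signs, but we allow correlation and need only $n\ge sp^{c}$.

The adaptive step combines four known devices: adding and subtracting Gaussian noise to obtain a validation sample [3, 16], debiasing [18], Fourier approximation of an indicator [9], and sensitivity sampling [15].

### 1.6. Contents

Section 2 gives the upper bounds. Section 3 evaluates $H^*$, and Section 4 discusses the limits of adaptation. All proofs are in the Appendix.

Limits are taken as $p\to\infty$, uniformly over all $(n,\varepsilon,\pi,\Omega)$ that satisfy the stated conditions. Positive constants $c,C$ depend only on the fixed parameters and may change from line to line. We write $p^{-\infty}$ for a term that is $O(p^{-D})$ for every fixed $D$. Note that $K\to\infty$ and $\exp(K^C)=\ell^{o(1)}$.

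## 2. ALP and upper bound for the Hamming distance

Put $e=\mathbf 1/\sqrt p$ and $x_0=Xe$. Extend $G$ to the index $0$ in the obvious way, and set $\Omega_{0k}=(\Omega e)_k$ and $\Omega_{00}=e'\Omega e$. Call $X$ *good* if

$$|G_{jk}-\Omega_{jk}|\le\ell/\sqrt n$$

for all $1\le j,k\le p$. Under (S), we require this for the index $0$ as well. By Bernstein's inequality, $X$ is good with probability $1-p^{-\infty}$.

Under (R), a good $X$ has $\sum_kG_{jk}^2\le2A^2+2p\ell^2/n$, and its graph has degree at most $4A^2/\delta^2\le\ell^3$. Since $\theta>1-\vartheta$, it follows that

$$\varepsilon\sum_{k=1}^pG_{jk}^2\le p^{-c},\qquad |B_{K^2}(j)|^K=p^{o(1)}.\tag{2.1}$$

Under (S), the first bound also holds for $j=0$.

In the lemmas and their proofs, $X$ is a fixed good design, and all probabilities and risks are conditional on it. Averaging over $X$ adds only $p^{-\infty}$ to a risk bound.

### 2.1. The empty shell property

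Imagine an oracle that is told $\beta$ outside $B_R(j)$. It subtracts those signals from $Y$ and computes a local posterior. Suppose the shell $B_{R+1}(j)\setminus B_R(j)$ contains no signal. Then the subtracted signals act on the ball only through small entries of $G$. Their total effect concentrates around its mean, which $h^*$ has already removed. So the oracle's answer can be computed from the data.

We do not know which shells are empty. However, at most $K$ of the $K^2$ shells contain a signal, so averaging over radii is enough. Let $P_j$ be the exact posterior law of $S_j$.

**Lemma 2.1 (Localization).** *Under (R), with probability $1-p^{-\infty}$,*
$$\max_j\|\hat P_j(h^*,\Lambda^*)-P_j\|_\infty\le C/K .$$

The centering in $h^*$ matters for dense $\Omega$. If $\Omega_{1k}=1/(2\sqrt p)$ for all $k>1$, the other signals shift $x_1'Y$ by about $\bar b\sqrt p/2$. This can be a positive power of $p$.

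### 2.2. Reduction to a short list of priors

Let $m=\lceil\ell^{0.55}\rceil$. Let $\mathcal L$ be the set of measures $\sum_i\exp(a_i)\nu_{b_i}$ with at most $2m$ terms, where

$$b_i\in\ell^{-2}\mathbb Z,\quad 0<|b_i|\le M,\qquad a_i\in\ell^{-1}\mathbb Z,\quad |a_i|\le\ell^2 .$$

Then $\log|\mathcal L|=O(m\log\ell)$, so the list has only $p^{o(1)}$ members.

**Lemma 2.2 (Short list).** *Under (R), there is $\Lambda^\circ\in\mathcal L$, depending only on $(p,\varepsilon,\pi)$, such that for all $j$ and all $h$ with $\|h\|_\infty\le6KM$,*
$$\|\hat P_j(h,\Lambda^\circ)-\hat P_j(h,\Lambda^*)\|_\infty\le C/K .$$

### 2.3. Upper bound for a known prior

A small additive error in the posterior changes the decision only when the top two signs are nearly tied. In that case the Bayes rule itself errs with probability at least $1/3$. So additive accuracy for the posterior gives multiplicative accuracy for the risk. The next lemma also allows added noise, which we need for adaptation.

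**Lemma 2.3 (Added noise).** *Assume (R). Let $w\sim N(0,I_n)$ be independent of everything else, let $0\le\alpha\le1$, and put $a=(\alpha KM)^2$. Suppose $h$ is a function of $(X,Y,w)$ with $\|h-h^*-\alpha X'w\|_\infty\le C/\ell$. Then for $\Lambda\in\{\Lambda^*,\Lambda^\circ\}$,*
$$\operatorname{Hamm}(\hat S(h,\Lambda))\le\big(1+C/K+CK^2a\exp(Ca)\big)H^*+p^{-\infty}.$$

**Theorem 2.1.** *Assume (1.1)–(1.3) and (R). For $\Lambda\in\{\Lambda^*,\Lambda^\circ\}$,*
$$\operatorname{Hamm}(\hat S(h^*,\Lambda))=(1+o(1))H^*.$$

### 2.4. Choosing the prior from the data

We run ALP with each member of $\mathcal L$ and keep the output with the largest estimated number of correct signs. The estimate has two ingredients.

The first is a nearly unbiased linear estimate of $\beta_j$. Let $\tilde x_k$ be the projection of $x_k$ on the orthogonal complement of $x_0$. For a set $N\ni j$, let $\zeta$ be the shortest vector satisfying $\zeta'\tilde x_k=1\{k=j\}$ for all $k\in N$. Start from $N=\{j\}$. As long as some $k\notin N$ has $|\zeta'\tilde x_k|>K^{-4}$, add one such $k$ to $N$ and recompute $\zeta$. Denote the final set and vector by $N_j$ and $\zeta_j$.

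**Lemma 2.4 (Debiasing).** *Under (S), we have $|N_j|\le K^9$ and $\|\zeta_j\|^2\le2A$. For every $y\in\mathbb R^p$,*
$$\Big\|\sum_jy_j\zeta_j\Big\|^2\le\ell^{o(1)}\|y\|^2+p^{-c}\|y\|_1^2 .\tag{2.2}$$
*With probability $1-p^{-\infty}$, $\max_j|\zeta_j'X\beta-\beta_j|\le3\sqrt\ell/K^2$.*

The second ingredient is a smoothed indicator of each sign. Put $\tau_0=\sqrt\ell/K$ and $\omega=K^2/\sqrt\ell$. The points $\pm\tau_0/2$ cut the line into intervals $I_{-1},I_0,I_1$. Let $q_t$ be the convolution of $1_{I_t}$ with the Fejér density, which is proportional to $(1-\cos\omega x)/x^2$. Define

$$\tilde q_{t,\sigma}=\sum_{i\ge0}\frac{(-\sigma^2/2)^i}{i!}\,q_t^{(2i)} .$$

This function undoes Gaussian noise: $E\,\tilde q_{t,\sigma}(N(x,\sigma^2))=q_t(x)$.

Given $\alpha\in(0,1]$, one *run* consists of three steps.

- *Split.* Draw $w\sim N(0,I_n)$. Put $Y^{(1)}=Y+\alpha w$ and $Y^{(2)}=Y-w/\alpha$. These are independent given $(X,\beta)$.
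- *List.* Put $\hat\mu=x_0'Y^{(1)}/\|x_0\|^2$. The candidates are the sign vectors $\hat S(X'(Y^{(1)}-\mu x_0),\Lambda)$, where $\Lambda\in\mathcal L$, $\mu\in\ell^{-1}\mathbb Z$ and $|\mu-\hat\mu|\le\ell$. There are at most $\exp(\ell^{0.6})$ of them.
- *Validate.* With $\sigma_j^2=(1+\alpha^{-2})\|\zeta_j\|^2$, return a candidate $S'$ that maximizes
$$\operatorname{Score}(S')=\sum_j\tilde q_{S'_j,\sigma_j}(\zeta_j'Y^{(2)}).$$

Let $S^{[1]}$ and $S^{[2]}$ be the outputs of runs with $\alpha_1=K^{-4}\ell^{-1/2}$ and $\alpha_2=\ell^{-1/8}$. The first run adds so little noise that the constant in the risk is preserved. The second validates accurately enough to detect a single wrong sign.

**Lemma 2.5 (Validation).** *Assume (S), and let $D_i=\|S^{[i]}-S\|_0$. Then*
$$E(D_1-\ell^{2/3})_+\le(1+o(1))H^*+o(e^{-\sqrt\ell}),\qquad E(D_2-\tfrac12)_+\le p^{o(1)}H^*+o(e^{-\sqrt\ell}).$$

The adaptive ALP is

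$$\hat S^{\rm alp}=\begin{cases}S^{[2]},&\text{if }\|S^{[1]}-S^{[2]}\|_0\le4\ell^{2/3},\\ S^{[1]},&\text{otherwise.}\end{cases}$$

It returns $0$ if the graph has a degree above $\ell^3$, or if some $\zeta_j$ cannot be constructed with $|N_j|\le K^9$. Neither happens for a good $X$. The procedure does not use $\vartheta,\theta,A,\varepsilon,\pi$ or $\Omega$.

**Theorem 2.2.** *Assume (1.1)–(1.3) and (S). Then $\hat S^{\rm alp}$ satisfies (1.5). It uses $O(np^2)$ arithmetic operations and evaluations of univariate functions.*

## 3. Understanding the Bayes risk

### 3.1. The rate for general $\Omega$

Cut the line into the cells $J_0=\{0\}$, $J_i=(i-1,i]$ and $J_{-i}=-J_i$, for $i\ge1$. The *weight* of $u\in\mathbb Z^p$ is

$$W(u)=\prod_{k:\,u_k\ne0}\varepsilon\,\pi(J_{u_k}).$$

For $u,v$ of positive weight, define the Chernoff-type overlap

$$\chi(u,v)=\min_{0\le t\le1}W(u)^tW(v)^{1-t}\exp\Big\{-\tfrac12t(1-t)(u-v)'\Omega(u-v)\Big\}.$$

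Let $\psi_j$ be the maximum of $\chi(u,v)$ over pairs with $\operatorname{sgn}(u_j)\ne\operatorname{sgn}(v_j)$. Let $\psi_j'$ be the same maximum, excluding the pairs in which both vectors vanish outside $\{j\}$. Finally, let $U(\pi)$ be $p$ times the Bayes risk of guessing $S_1$ from $\beta_1+N(0,1)$. This is the Bayes risk of an orthonormal design.

**Theorem 3.1.** *Assume (1.1)–(1.3) and (R). Then $\psi_j\ge p^{-C}$ for all $j$, and*
$$H^*=p^{o(1)}\sum_j\psi_j .$$
*Moreover,*
$$(1-o(1))\,U(\pi)\le H^*\le(1+o(1))\,U(\pi)+p^{o(1)}\sum_j\psi_j' .\tag{3.1}$$

**Corollary 3.1.** *In addition, let $\pi$ be the law of $\sqrt{2\ell}\,Z$, where $Z$ has a fixed distribution with compact support $\mathcal Z\not\ni0$. Then $H^*=p^{o(1)}\sum_jp^{-\rho_j}$, where*
$$\rho_j=\min_{u,v}\ \max_{0\le t\le1}\Big\{\vartheta\big[t\|u\|_0+(1-t)\|v\|_0\big]+t(1-t)(u-v)'\Omega(u-v)\Big\}.$$
*The minimum is over $u,v\in(\mathcal Z\cup\{0\})^p$ with $\operatorname{sgn}(u_j)\ne\operatorname{sgn}(v_j)$.*

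For example, let $\pi=\nu_{\tau_p}$ with $r>\vartheta$, and let $\Omega$ consist of $2\times2$ blocks with correlation $a\in[0,1]$. Then

$$\rho_j=\min\{\rho_0,\ \vartheta+(1-a)r/2\}.\tag{3.2}$$

The second term comes from placing a signal on the wrong member of a block.

### 3.2. The exact constant

Let $\lambda_p=\tau_p/2+\tau_p^{-1}\log((1-\varepsilon)/\varepsilon)$, and put

$$U_p=U(\nu_{\tau_p})=p\big[(1-\varepsilon)\bar\Phi(\lambda_p)+\varepsilon\bar\Phi(\tau_p-\lambda_p)\big],$$

where $\bar\Phi$ is the normal survival function. This is the quantity behind the universal lower bound in Theorem 1.1 of [8]. For $\varepsilon=p^{-\vartheta}$ and $r>\vartheta$, Mills' ratio gives

$$U_p\sim p\,\phi(\lambda_p)\Big[\frac1{\lambda_p}+\frac1{\tau_p-\lambda_p}\Big]\sim\frac{4r^2\phi(0)}{(r^2-\vartheta^2)\,\tau_p}\,p^{1-\rho_0}.$$

**Theorem 3.2.** *Fix $r>\vartheta$, $\theta>1-\vartheta$ and $\omega_0<1/2$. Suppose that $\varepsilon=p^{-\vartheta}$, $n\ge p^\theta$, $d(\Omega)\le\omega_0$ and $\operatorname{supp}\pi\subset[\tau_p,(1+\vartheta/r)\tau_p]$. Then $H^*\le(1+o(1))U_p$, with equality when $\pi=\nu_{\tau_p}$. Consequently:*

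- *if $r<(1+\sqrt{1-\vartheta})^2$, then $\operatorname{Hamm}(\hat S^{\rm alp})\le(1+o(1))U_p$;*
- *if $r>(1+\sqrt{1-\vartheta})^2$, then $\operatorname{Hamm}(\hat S^{\rm alp})\to0$.*

## 4. Limits of adaptation

One might hope for an adaptive procedure with risk $(1+o(1))H^*$ under every prior. This is impossible for two separate reasons, even with unlimited computation and a known $\Omega$.

### 4.1. An additive term is needed

**Proposition 4.1.** *Let $\Omega=I_p$ and fix $0<c\le1$. There are two priors satisfying (1.3), the first with $H^*\le p^{-3}$ and the second with $H^*=p^{-c^2/(4+4c)+o(1)}$, for which the following holds. Any procedure with $\operatorname{Hamm}\to0$ under the second has $\operatorname{Hamm}\ge p^{-c-o(1)}$ under the first.*

So the term $e^{-\sqrt{\log p}}$ in (1.5) cannot be replaced by any fixed negative power of $p$.

### 4.2. An upper bound on the signals is needed

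**Proposition 4.2.** *Let $n=p$ be even, let $\varepsilon=p^{-0.01}$, and let $\Omega$ consist of $2\times2$ blocks with correlation $0.4$. For large $p$, there is a family of distributions $\pi$ on $[2\sqrt\ell,\infty)$, each with $H^*\le p^{1/2}$, such that every procedure has $\operatorname{Hamm}\ge p^{0.56}$ for some member of the family.*

### 4.3. Discussion

Proposition 4.2 uses signals of polynomial size. We do not know how far the bound $O(\sqrt{\log p})$ in Theorem 2.2 can be raised. We also do not know whether (S) can be weakened to (R) there. The noise level is assumed known, as in [8]. The results are asymptotic, and the very slow growth of $K$ is chosen for the proofs. We make no claim about performance at moderate $p$.

## Appendix: Proofs

### A.1. Three elementary facts

**(F1)** *Let $y$ be deterministic, with $\varepsilon\|y\|^2\le p^{-c}$ and $\|y\|_\infty\le\delta_0$, where $\delta_0\ge\ell^{-2}$. Then $|y'(\beta-\bar b\mathbf 1)|\le2K\delta_0M$ with probability $1-p^{-\infty}$.*

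The summands are independent, centered and bounded by $b=2\delta_0M$. Their total variance is $v\le M^2p^{-c}$. By Bennett's inequality [2], the absolute value of the sum exceeds $Kb$ with probability at most $2(3v/(Kb^2))^K\le2(p^{-c}\ell^4)^K$.

**(F2)** *Changing $h$ by at most $\Delta$ in each coordinate of $B$ changes each entry of $Q_j(B,h,\Lambda)$ by at most $\exp(2KM\Delta)-1$.*

This holds because $\|u\|_1\le KM$ in (1.4).

**(F3)** *Let $Q$ be the law of $S_j$ given a $\sigma$-field $\mathcal F$, and let $\tilde S$ be $\mathcal F$-measurable. Put $\gamma=\max Q-Q(\tilde S)$. For $0<\kappa\le1/3$,*
$$P(\tilde S\ne S_j)\le(1+3\kappa)\,E(1-\max Q)+E[\gamma;\ \gamma>\kappa].$$

The left side equals $E(1-\max Q)+E\gamma$. If $0<\gamma\le\kappa$, then $1-\max Q\ge Q(\tilde S)\ge\max Q-\kappa$. Hence $1-\max Q\ge1/3$, and $\gamma\le3\kappa(1-\max Q)$.

We write $H_j^*=E(1-\max P_j)$, so that $H^*=\sum_jH_j^*$.

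### A.2. Proof of Lemma 2.1

Fix $j$ and write $B_R=B_R(j)$. Let $E_R$ be the event that $B_R$ contains at most $K$ signals. Let $P^R$ be the law of $S_j$ given $Y$, the coordinates of $\beta$ outside $B_R$, and $1_{E_R}$. By Bayes' formula, on $E_R$,

$$P^R=Q_j(B_R,g^R,\Lambda^*),\qquad g^R=X'\Big(Y-\sum_{i\notin B_R}x_i\beta_i\Big).$$

Let $\bar P$ be the average of $P^R$ over $0\le R<K^2$. The tower property and Jensen's inequality give

$$P_j=E[\bar P\mid Y],\qquad E(1-\max P^R)\le H_j^*.\tag{A.1}$$

Let $\mathcal E_j$ be the event that $E_{K^2}$ holds and that

$$\Big|\sum_{i\notin B_{R+1}}G_{ki}(\beta_i-\bar b)\Big|\le2K\delta M\qquad\text{for all }R<K^2\text{ and }k\in B_R .$$

We have $P(E_{K^2}^c)\le(\varepsilon|B_{K^2}|)^{K+1}=p^{-\infty}$. Each coefficient in the sum is at most $\delta$ in absolute value, since $k$ and $i$ are not adjacent. So (F1) and (2.1) give $P(\mathcal E_j^c)=p^{-\infty}$.

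Suppose that $\mathcal E_j$ holds and that $B_{R+1}\setminus B_R$ contains no signal. For $k\in B_R$,

$$h_k^*-g_k^R=\sum_{i\notin B_{R+1}}G_{ki}(\beta_i-\bar b)-\bar b\sum_{i\in B_{R+1}}G_{ki}.$$

The last term is at most $p^{-\vartheta+o(1)}$ in absolute value. Hence $|h_k^*-g_k^R|\le3K\delta M=3/(K^2M)$. At most $K$ of the $K^2$ shells contain a signal. By (F2), on $\mathcal E_j$ and for every $y\in\mathbb R^p$,

$$\Big\|\hat P_j(h^*+y,\Lambda^*)-\frac1{K^2}\sum_RQ_j(B_R,g^R+y,\Lambda^*)\Big\|_\infty\le\frac{C_1}K,\tag{A.2}$$

where $C_1$ is an absolute constant.

Take $y=0$ and condition on $Y$. Since $\hat P_j(h^*,\Lambda^*)$ is a function of $Y$, (A.1) gives

$$\|\hat P_j(h^*,\Lambda^*)-P_j\|_\infty\le C_1/K+P(\mathcal E_j^c\mid Y).$$

By Markov's inequality, the last term exceeds $1/K$ with probability $p^{-\infty}$. A union bound over $j$ completes the proof. ∎

### A.3. Proof of Lemma 2.2

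For a measure $\Lambda$, put

$$F_\pm^\Lambda(y)=\int_{\pm b>0}\exp(by-b^2/2)\,\Lambda(db),\qquad |y|\le y_0:=8KM.$$

We first find $\Lambda'$, with at most $m$ atoms of each sign, such that

$$F_\pm^{\Lambda'}(y)=(1+O(K^{-2}))\,F_\pm^{\Lambda^*}(y)\qquad\text{uniformly for }|y|\le y_0.\tag{A.3}$$

By symmetry it suffices to treat the positive part, and we may assume that it is nonzero. Let $\nu(db)=\exp(-b^2/2)1\{b>0\}\Lambda^*(db)$, $\varphi=\log F_+^{\Lambda^*}$ and $f_y(b)=\exp(by-\varphi(y))$. Then $f_y\nu$ is a probability measure with mean $\varphi'(y)\in[0,M]$ and variance $\varphi''(y)$.

Put $\bar f=\sup_{|y|\le y_0}f_y$. Since $\partial_yf_y=(b-\varphi'(y))f_y$, two applications of the Cauchy–Schwarz inequality give

$$\Sigma:=\int\bar f\,d\nu\le1+\int_{-y_0}^{y_0}\sqrt{\varphi''(y)}\,dy\le1+\sqrt{2y_0M}=\ell^{1/2+o(1)}.$$

Draw $b_1,\dots,b_m$ independently from $\bar f\nu/\Sigma$. Let $\Lambda'$ give $b_i$ the mass $\Sigma\exp(b_i^2/2)/(m\bar f(b_i))$. For each $y$, the ratio $F_+^{\Lambda'}(y)/F_+^{\Lambda^*}(y)$ is an average of $m$ i.i.d. variables in $[0,\Sigma]$ with mean one. By Chernoff's bound, it differs from one by more than $K^{-2}$ with probability at most

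$$2\exp\{-m/(3\Sigma K^4)\}\le2\exp(-\ell^{0.04}).$$

So some draw works at all points of a grid of mesh $1/\ell$ in $[-y_0,y_0]$. The logarithms of both transforms are $M$-Lipschitz, which gives (A.3).

Round the atoms away from zero to $\ell^{-2}\mathbb Z$, and round their log-masses to $\ell^{-1}\mathbb Z$. This preserves (A.3). Taking $y=0$ shows that the total mass is at most $C\exp(M^2/2)\le\exp(\ell^2)$.

Now consider (1.4). Replacing each $G_{kk}$ by $1$ changes the integrand by a factor $1+O(p^{-c})$. As a function of $u_k$ on either half-line, the integrand is then a nonnegative multiple of $\exp(u_ky-u_k^2/2)$, with $|y|\le\|h\|_\infty+2KM\le y_0$. Replace $\Lambda^*$ by $\Lambda'$ one coordinate at a time. By (A.3), each $Z_t$ changes by a factor $1+O(1/K)$.

Finally, delete the atoms of mass below $\exp(-\ell^2)$ to obtain $\Lambda^\circ\in\mathcal L$. The integrand is at most $\exp(6K^2M^2)$, so the deletion changes each $Z_t$ by at most $\exp(-\ell^2+K^C\ell)=p^{-\infty}$. The term $V=\emptyset$ ensures that $\sum_tZ_t\ge1$, and the lemma follows. ∎

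### A.4. Proof of Lemma 2.3 and Theorem 2.1

We have $h^*=G(\beta-\bar b\mathbf 1)+X'z$. By (F1) with $\delta_0=2$ and Gaussian tail bounds, $\|h\|_\infty\le6KM$ with probability $1-p^{-\infty}$.

Fix $j$ and $R$, and work on $E_R$. Let $\langle\cdot\rangle$ denote expectation under the posterior on configurations $u$ that defines $P^R$. Put $\xi(u)=\exp(\alpha w'Xu)$ and $P^{R,\alpha}=Q_j(B_R,g^R+\alpha X'w,\Lambda^*)$. Then

$$P^{R,\alpha}(t)-P^R(t)=\frac{\big\langle(\xi-1)\,\big(1\{\operatorname{sgn}u_j=t\}-P^R(t)\big)\big\rangle}{\langle\xi\rangle}.$$

By the Cauchy–Schwarz and Jensen inequalities, the square of this difference is at most

$$P^R(t)\,(1-P^R(t))\,\langle(\xi-1)^2\rangle\,\langle\xi^{-2}\rangle .$$

For fixed $u$, $\log\xi(u)$ is a centered normal variable with variance at most $4a$. Hence $E_w(\xi-1)^4\le Ca^2\exp(Ca)$ and $E_w\xi^{-4}\le\exp(Ca)$. Also, $P^R(t)(1-P^R(t))\le1-\max P^R$. With (A.1), we obtain

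$$E\big[\|P^{R,\alpha}-P^R\|_\infty^2;\ E_R\big]\le Ca\exp(Ca)H_j^*.$$

Let $\bar P^\alpha$ be the average of $P^{R,\alpha}$ over $R$. By Jensen's and Markov's inequalities,

$$P\big(\mathcal E_j,\ \|\bar P^\alpha-\bar P\|_\infty>1/K\big)\le CK^2a\exp(Ca)H_j^*.$$

Exclude this event and a further event of probability $p^{-\infty}$. By Lemma 2.2, (F2), (A.2) and Lemma 2.1, consecutive terms of

$$\hat P_j(h,\Lambda),\quad \hat P_j(h^*+\alpha X'w,\Lambda^*),\quad \bar P^\alpha,\quad \bar P,\quad \hat P_j(h^*,\Lambda^*),\quad P_j$$

then differ by at most $C/K$. Apply (F3) with $\mathcal F=\sigma(Y,w)$ and $\kappa$ a large multiple of $1/K$, and sum over $j$. This proves Lemma 2.3.

Theorem 2.1 is the case $\alpha=0$. The term $p^{-\infty}$ is absorbed because $H^*\ge p^{-C}$, which is proved independently in Section A.7. ∎

### A.5. Proof of Lemma 2.4

Let $\tilde G$ be the Gram matrix of the $\tilde x_k$, and put $\tilde\Omega=\Omega-\Omega ee'\Omega/(e'\Omega e)$. Then $0\preceq\tilde\Omega\preceq AI_p$, and the entries of $\tilde G-\tilde\Omega$ are $O(\ell/\sqrt n)$. If $\|y\|_0\le\ell$, then

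$$y'\tilde\Omega y=\min_t\,(y-te)'\Omega(y-te)\ge A^{-1}(1-\ell/p)\|y\|^2 .$$

So every principal submatrix of $\tilde G$ of size at most $\ell$ has eigenvalues at least $1/(2A)$.

While $|N|\le\ell$, we therefore have $\zeta=\sum_{k\in N}v_k\tilde x_k$, where $v$ is column $j$ of $(\tilde G_{NN})^{-1}$. In particular, $\|\zeta\|^2=v_j\le2A$ and $\|v\|\le2A$.

Suppose that adding $k$ changes $\zeta$ to $\zeta^+$. Then $\zeta^+-\zeta$ is orthogonal to $\zeta$, and $|(\zeta^+-\zeta)'\tilde x_k|>K^{-4}$. So $\|\zeta\|^2$ grows by at least $K^{-8}/2$. The process thus stops within $4AK^8$ steps, and throughout it $|N|\le K^9$ and $\|v\|_1\le K^5$.

Each added $k$ has $|\tilde G_{ki}|\ge K^{-9}$ for some earlier $i\in N$. The graph formed by such entries has degree at most $4A^2K^{18}$, and $N_j$ is connected in it. Hence each index belongs to at most $\exp(K^C)=\ell^{o(1)}$ of the sets $N_j$.

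Let $v^{(j)}$ be the coefficient vector of $\zeta_j$, and put $x=\sum_jy_jv^{(j)}$. Then $\|x\|^2\le\ell^{o(1)}\|y\|^2$ and $\|x\|_1\le K^5\|y\|_1$. Now (2.2) follows from

$$x'\tilde Gx\le A\|x\|^2+C\ell n^{-1/2}\|x\|_1^2.$$

Since $\zeta_j$ is orthogonal to $x_0$,

$$\zeta_j'X\beta=\zeta_j'X(\beta-\bar b\mathbf 1)=\beta_j-\bar b+\sum_{k\notin N_j}(\zeta_j'\tilde x_k)(\beta_k-\bar b).$$

The coefficients in the sum are at most $K^{-4}$ in absolute value. Their squares sum to at most $\|\tilde Gv^{(j)}\|^2\le CK^{10}(1+p\ell^2/n)$. The last claim follows from (F1). ∎

### A.6. Proof of Lemma 2.5 and Theorem 2.2

Fix a run, and let $T_*=\ell^{2/3}$ in the first run and $T_*=1/2$ in the second.

*Step 1: the list contains a good candidate.* We have

$$\|x_0\|^2(\hat\mu-\sqrt p\,\bar b)=\sum_{k=1}^pG_{0k}(\beta_k-\bar b)+x_0'(z+\alpha w).$$

By (F1), $|\hat\mu-\sqrt p\,\bar b|\le CKM\le\ell/2$ with probability $1-p^{-\infty}$. Let $\mu^\circ$ be a point of $\ell^{-1}\mathbb Z$ nearest to $\sqrt p\,\bar b$. Then

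$$S^\circ=\hat S\big(X'(Y^{(1)}-\mu^\circ x_0),\Lambda^\circ\big)$$

is a candidate with probability $1-p^{-\infty}$. Lemma 2.3 applies to it, with $a=K^{-4}$ in the first run and $a=K^4\ell^{3/4}$ in the second. Thus $D^\circ=\|S^\circ-S\|_0$ satisfies, respectively,

$$ED^\circ\le(1+o(1))H^*+p^{-\infty},\qquad ED^\circ\le p^{o(1)}H^*+p^{-\infty}.\tag{A.4}$$

*Step 2: the mean of the score.* The function $q_t$ is bounded by one and has spectrum in $[-\omega,\omega]$. Bernstein's inequality for band-limited functions gives $\|q_t^{(i)}\|_\infty\le\omega^i$. So $\tilde q_{t,\sigma}$ is Lipschitz with constant $\omega\exp(\omega^2\sigma^2/2)$. The same bounds justify expanding in a Taylor series and taking expectations term by term, which gives $E\,\tilde q_{t,\sigma}(N(x,\sigma^2))=q_t(x)$.

Call $j$ *small* if $0<|\beta_j|<\tau_0$. Condition on $(\beta,Y^{(1)})$, and assume the events of Step 1 and Lemma 2.4. If $j$ is not small, then $\zeta_j'X\beta$ lies in $I_{S_j}$, at distance at least $\tau_0/4$ from its boundary. The Fejér density has mass $O(1/(\omega\tau_0))=O(1/K)$ outside $[-\tau_0/4,\tau_0/4]$. Hence

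$$q_t(\zeta_j'X\beta)=1\{S_j=t\}+O(1/K).$$

For a candidate $S'$, put $D'=\|S'-S\|_0$ and $T=\{j:S_j'\ne S_j^\circ\}$. Let $N'$ be the number of small indices in $T$. The difference $F=\operatorname{Score}(S')-\operatorname{Score}(S^\circ)$ has conditional mean

$$\bar F\le D^\circ-D'+C|T|/K+2N'.\tag{A.5}$$

*Step 3: the fluctuation of the score.* Put $\lambda=\omega^2(1+\alpha^{-2})$. Then $\lambda\le2K^{12}$ in the first run and $\lambda=\ell^{-3/4+o(1)}$ in the second. Conditionally, $F$ is a function of the standard normal vector $(z-w/\alpha)/\sqrt{1+\alpha^{-2}}$. By (2.2), its squared Lipschitz constant is at most

$$L^2=4\lambda\exp(2A\lambda)\big(\ell^{o(1)}|T|+p^{-c}|T|^2\big).$$

Let $\Xi$ be the maximum of $(F-\bar F)_+^2/(2L^2)$ over candidates, with $0/0=0$. Gaussian concentration [2] and a union bound give

$$P(\Xi>x)\le\exp(\ell^{0.6}-x).$$

In particular, $\Xi\le\ell^2$ with probability $1-p^{-\infty}$. On that event, every candidate satisfies

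$$F-\bar F\le\sqrt{2\Xi}\,L\le2|T|/K+v\,\Xi,\qquad\text{where } v=\lambda\,\ell^{o(1)}.$$

The selected candidate has $F\ge0$, and $|T|\le D'+D^\circ$. So (A.5) yields, for this candidate,

$$D'\le(1+C/K)D^\circ+3N'+2v\,\Xi .\tag{A.6}$$

In both runs, $T_*/(2v)\ge\ell^{0.65}$. Therefore

$$E(2v\,\Xi-T_*)_+\le2v\exp(\ell^{0.6}-\ell^{0.65})=o(e^{-\sqrt\ell}).$$

*Step 4: small signals.* Let $g_j=G_{jj}\beta_j+x_j'z$. This is a function of $Y$ and $\beta_{-j}=(\beta_k)_{k\ne j}$. Comparing with the posterior mass at zero,

$$P(j\text{ is small}\mid Y,w,\beta_{-j})\le\frac{\varepsilon}{1-\varepsilon}\exp(\tau_0|g_j|).$$

With probability $1-p^{-\infty}$ we have $|g_j|\le\sqrt{K\ell}$, and then the right side is at most $p^{-\vartheta/2}$. The set $T$ of the selected candidate is a function of $(Y,w)$. Hence

$$EN'\le p^{-\vartheta/2}E|T|+p^{-\infty}\le p^{-\vartheta/2}\big[ED^\circ+T_*+E(D'-T_*)_+\big]+p^{-\infty}.$$

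Substituting into (A.6) gives $E(D'-T_*)_+\le(1+o(1))ED^\circ+o(e^{-\sqrt\ell})$. With (A.4), this proves Lemma 2.5.

*Step 5: combining the runs.* Let $D=\|\hat S^{\rm alp}-S\|_0$. We always have

$$D\le D_1+4\ell^{2/3}\le(D_1-\ell^{2/3})_++5\ell^{2/3},$$

which gives the first bound in (1.5).

If the two runs differ in more than $4\ell^{2/3}$ places, then $D_1+D_2>4\ell^{2/3}$. So either $D_1\le D_2$ or $D_1>2\ell^{2/3}$. Since $D_2$ is an integer, in all cases

$$D\le D_2+2(D_1-\ell^{2/3})_+\le2(D_2-\tfrac12)_++2(D_1-\ell^{2/3})_+ .$$

This gives the second bound in (1.5).

Forming $G$ takes $O(np^2)$ operations. Finding the coefficients of all the $\zeta_j$ takes $p^{2+o(1)}$. For $\Lambda\in\mathcal L$, the sum (1.4) has $p^{o(1)}$ terms, so computing and scoring all candidates takes $O(np)+p^{1+o(1)}$. Since $n\ge p^\theta$, the total is $O(np^2)$. ∎

### A.7. Proof of Theorem 3.1 and Corollary 3.1

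Let $u,v$ have positive weight and at most $K$ nonzero coordinates each. Let $f_u$ be $W(u)$ times the density of $X\beta+z$ given that $\beta\in\prod_kJ_{u_k}$. We first show that

$$\int\min(f_u,f_v)\le p^{o(1)}\chi(u,v)+p^{-\infty},\tag{A.7}$$

$$\int\min(f_u,f_v)\ge p^{-o(1)}\chi(u,v)\qquad\text{if }\chi(u,v)\ge p^{-C}.\tag{A.8}$$

We may work in the span of the columns involved, which has dimension at most $2K$. Write $\phi$ for the standard normal density there. Replacing $\Omega$ by $G$ changes $\chi$ by a factor $1+o(1)$. Within the cell of $u$, we have $\|X(\beta-u)\|\le2K$.

For (A.7), the region where $\|y-Xu\|$ or $\|y-Xv\|$ exceeds $\ell^{0.6}$ contributes $p^{-\infty}$. Elsewhere, $f_u(y)\le p^{o(1)}W(u)\phi(y-Xu)$, and likewise for $v$. Now use $\min(f_u,f_v)\le f_u^tf_v^{1-t}$ and

$$\int\phi(y-Xu)^t\phi(y-Xv)^{1-t}\,dy=\exp\{-t(1-t)\|X(u-v)\|^2/2\}.$$

For (A.8), put $y_t=tXu+(1-t)Xv$, and let

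$$a_t=W(u)\exp(-\|y_t-Xu\|^2/2),\qquad b_t=W(v)\exp(-\|y_t-Xv\|^2/2).$$

Then $a_t^tb_t^{1-t}\ge(1-o(1))\chi$ for every $t\in[0,1]$. Choose $t$ with $a_t=b_t$ if there is one. Otherwise, choose $t=0$ if $a_t>b_t$ throughout, and $t=1$ if $a_t<b_t$ throughout. In each case $\min(a_t,b_t)\ge(1-o(1))\chi$. In particular, $y_t$ is within $C\sqrt\ell$ of both $Xu$ and $Xv$. So $f_u$ and $f_v$ are at least $p^{-o(1)}\chi$ on the unit ball around $y_t$, and (A.8) follows.

*Lower bounds.* Take $v=0$, and let $u$ be supported on $\{j\}$, with $u_j$ indexing a heaviest cell of $\pi$. This pair has $\chi\ge p^{-C}$, so $\psi_j\ge p^{-C}$. Since $\chi\le\min\{W(u),W(v)\}$, a pair attaining $\psi_j$ has $O(1)$ nonzero coordinates.

Reveal $\beta$ outside the supports of such a pair. Any decision is wrong for $u$ or for $v$, so

$$H_j^*\ge(1-\varepsilon)^{2K}\int\min(f_u,f_v)\ge p^{-o(1)}\psi_j .$$

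Let $H_j^0=E(1-\max P^0)$, so that $H_j^0\le H_j^*$ by (A.1). The same argument, applied to the first pair, gives $H_j^0\ge p^{-C}$. Moreover, $H_j^0$ is the Bayes risk given $\|x_j\|\beta_j+N(0,1)$. Replacing $\|x_j\|$ by one changes the densities by a factor $1+o(1)$ on $[-\ell,\ell]$, and the remaining mass is $p^{-\infty}$. Hence

$$\sum_jH_j^0=(1+o(1))U(\pi).$$

*Upper bounds.* Let $\hat S_j=\hat S_j(h^*,\Lambda^*)$. Apply (F3) with $Q=P^0$ and $\kappa=(2C_1+2)/K$. Writing $t^0$ for the mode of $P^0$, and using $\gamma\le P^0(t^0)$, we get

$$H_j^*\le(1+3\kappa)H_j^0+P(S_j=t^0,\ \gamma>\kappa).\tag{A.9}$$

On $E_R$, consider the posterior that defines $P^R$. Let $\Delta_R$ be its mass on configurations $u$ for which $\operatorname{sgn}(u_j)\ne S_j$ and at least one of $u,\beta$ has a nonzero coordinate in $B_R\setminus\{j\}$. Off $E_R$, put $\Delta_R=0$. We claim that, on the intersection of $E_R$ with the event in (A.9),

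$$P^R(S_j)-P^R(\hat S_j)\ge\gamma-2\Delta_R .\tag{A.10}$$

If $\beta$ has a signal in $B_R\setminus\{j\}$, the left side is at least $1-2\Delta_R$. Otherwise $g_j^R=g_j^0$, so conditioning the posterior on $\operatorname{supp}u\subset\{j\}$ gives $P^0$. If this conditioning event has mass $b$, the left side is at least $b\gamma+(1-b)-2\Delta_R$. Since $\gamma\le1$, (A.10) holds in both cases.

On $\mathcal E_j$, (A.2) gives $\bar P(S_j)-\bar P(\hat S_j)\le2C_1/K$. So (A.10) forces the average of the $\Delta_R$ to be at least $1/K$. By Markov's inequality, the last term in (A.9) is at most $K\max_RE\Delta_R+p^{-\infty}$.

Now let $\tilde f_u=(1-\varepsilon)^{|B_R|-\|u\|_0}f_u$ for $u$ supported in $B_R$ with $\|u\|_0\le K$. Let $\tilde f$ be the sum of these functions. The probability that the truth lies in the cell of $u$ and a posterior draw lies in the cell of $v$ is

$$\int\tilde f_u\tilde f_v/\tilde f\le\int\min(f_u,f_v).$$

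There are $p^{o(1)}$ such pairs, so (A.7) gives $E\Delta_R\le p^{o(1)}\psi_j'+p^{-\infty}$. This proves (3.1).

The Bayes risk is at most the error probability of a posterior draw. So the same calculation with $R=0$ gives $H_j^0\le p^{o(1)}\psi_j$. Hence $H_j^*\le p^{o(1)}\psi_j$, and Theorem 3.1 follows.

For Corollary 3.1, only pairs with $O(1)$ nonzero coordinates matter. A nonzero cell of positive mass meets $\sqrt{2\ell}\,\mathcal Z$, and its $\pi$-mass is at most one. Conversely, by compactness, every point of $\sqrt{2\ell}\,\mathcal Z$ is within $o(\sqrt\ell)$ of a cell of $\pi$-mass at least $1/\ell$, uniformly. Hence $\psi_j=p^{-\rho_j+o(1)}$. ∎

### A.8. Proof of Theorem 3.2

The off-diagonal entries in each row of $\Omega$ have absolute sum at most $2\omega_0$. So (S) and (1.3) hold for a large enough $A$. Thresholding at $\lambda_p$ shows that $U(\pi)\le U_p$. By (3.1) and Theorem 2.2, it suffices to prove that $\psi_j'\le p^{-\rho_0-c}$.

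Consider a pair $(u,v)$ in the definition of $\psi_j'$. We may assume that it has $O(1)$ nonzero coordinates and that $\|u\|_0\ge\|v\|_0$. Move each nonzero coordinate to a point of $\operatorname{supp}\pi$ in its cell. This changes the quadratic form by $O(\sqrt\ell)$.

Put $x=(u-v)/\tau_p$. Let $T$ and $V$ be the symmetric difference and the intersection of the two supports. Then $|T|\ge1$ and $|T|+|V|\ge2$. Also, $1\le|x_i|\le2$ on $T$, and $|x_i|\le\vartheta/r$ on $V$.

Let $\Gamma$ be the $T\times T$ matrix with unit diagonal and off-diagonal entries $-|\Omega_{ik}|$. It is positive semidefinite and has nonnegative row sums. So $y'\Gamma y\ge\mathbf 1'\Gamma\mathbf 1$ whenever all $y_i\ge1$. The last row of $\Gamma$ has no entries above the diagonal. Therefore

$$x_T'\Omega_{TT}x_T\ge\mathbf 1'\Gamma\mathbf 1\ge|T|-2\omega_0(|T|-1).$$

The cross terms between $T$ and $V$ total at most $8\omega_0|V|\vartheta/r$ in absolute value. Thus

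$$x'\Omega x\ge1+(1-2\omega_0)(|T|-1)-8\omega_0|V|\vartheta/r .$$

Take $t=(r+\vartheta)/(2r)$, for which $t\vartheta+t(1-t)r=\rho_0$. Using $\|u\|_0\ge|V|+1$, $\|v\|_0\ge|V|$ and $t(1-t)\le1/4$, we obtain

$$\begin{aligned}-\frac{\log\chi(u,v)}{\ell}&\ge|V|\vartheta+t\vartheta+t(1-t)\,r\,x'\Omega x-o(1)\\&\ge\rho_0+(1-2\omega_0)\big[|V|\vartheta+t(1-t)r(|T|-1)\big]-o(1).\end{aligned}$$

The bracket is at least $\min\{\vartheta,\ t(1-t)r\}>0$. ∎

### A.9. Proof of Proposition 4.1

Let $b=\sqrt{2(1+c)\ell}$, and take

$$\Pi_1=(1-p^{-\vartheta})\nu_0+p^{-\vartheta}\nu_{\sqrt{32\ell}},\qquad \Pi_2=(1-1/p)\,\Pi_1+\nu_b/p .$$

When $\Omega=I_p$, the maximum defining $\psi_j$ is attained by a pair supported on $\{j\}$. Theorem 3.1 then gives the stated Bayes risks.

Let $\mathbb P_{j,y}$ be the law under which $\beta_j=y$ and the other coordinates are drawn from $\Pi_1$. Under $\Pi_2$, any procedure satisfies

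$$\operatorname{Hamm}(\hat S)\ge\frac{(1-1/p)^{p-1}}p\sum_j\mathbb P_{j,b}(\hat S_j\ne1).$$

If this tends to zero, then $\mathbb P_{j,b}(\hat S_j=1)\ge1/2$ for at least half of the indices $j$. Under $\mathbb P_{j,b}$, the likelihood ratio of $(X,Y,\beta_{-j})$ against $\mathbb P_{j,0}$ is $\exp(bx_j'z+b^2\|x_j\|^2/2)$. This is at most $p^{1+c+o(1)}$ with probability at least $3/4$. So $\mathbb P_{j,0}(\hat S_j=1)\ge p^{-1-c-o(1)}$ for those indices. Summing over them gives the claim. ∎

### A.10. Proof of Proposition 4.2

Here $\vartheta=0.01$, and we take $r=2$. For $\xi\in\{0,0.4\tau_p\}^{p^3}$, let

$$\pi_\xi=\frac12\nu_{\tau_p}+\frac1{2p^3}\sum_{i=1}^{p^3}\nu_{10ip+\xi_i}.$$

Call a signal *large* if it differs from $\tau_p$.

Suppose first that $\xi$ is known. With probability $1-p^{-\infty}$, the following hold.

- There are at most $2p\varepsilon$ signals.
- The noise and the signals equal to $\tau_p$ contribute a vector of norm at most $p$ to $Y$.
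- $\|Xy\|\ge\|y\|/2$ for all $y$ with $\|y\|_0\le4p\varepsilon$.

The last statement follows from a union bound over supports. Indeed, $\Omega\succeq0.6I_p$, and an $n\times k$ standard Gaussian matrix has least singular value below $\sqrt n-\sqrt k-t$ with probability at most $\exp(-t^2/2)$ [5].

Run least squares over the vectors with at most $2p\varepsilon$ nonzero entries, each a large atom of $\pi_\xi$. The solution is within $4p$ of the large part of $\beta$. The atoms are at least $9p$ apart, so it equals that part exactly. After subtracting it, we have a problem with prior $\nu_{\tau_p}$ and blocks of size one or two. Corollary 3.1 and (3.2) give

$$H^*\le p^{1-2.01^2/8+o(1)}\le p^{1/2}.$$

Now draw $\xi$ uniformly, and let $\bar\pi$ be the average of the $\pi_\xi$. With probability at least $1-1/p$, the large signals have distinct indices $i$. So the average risk of any procedure is at least the Bayes risk under $\bar\pi$, minus one.

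For a block $\{j,k\}$, reveal all other coordinates. If $\beta_k$ is large, also reveal its index $i$. Compare

$$(\beta_j,\beta_k)=(\tau_p,\ 10ip)\qquad\text{with}\qquad(\beta_j,\beta_k)=(0,\ 10ip+0.4\tau_p).$$

Summed over $i$, these have probabilities of order $\varepsilon^2$ and $\varepsilon$. The squared distance between the corresponding means is $(0.84+o(1))\tau_p^2$. The two-point testing bound, as in (A.8), shows that $S_j$ is misclassified with probability at least $p^{-\rho-o(1)}$, where

$$\rho=\vartheta+\frac{(\vartheta+1.68)^2}{4\cdot1.68}<0.436 .$$

Summing over $j$ completes the proof. ∎
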